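# The Shimura lift by division by theta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Li and Zemel on Shimura lifts of holomorphic and weakly holomorphic modular forms, for every weight $k+\frac12\ge\frac32$, level, character and square-free index. We divide the form by $\theta$, take the generating series of the Hecke images of the quotient, and restrict this symmetric function of two variables to the diagonal. No theta integral, converse theorem or trace formula is used.

## 1. Introduction

### The theorem

Fix an integer $k\ge1$. Put $e(z)=e^{2\pi iz}$ and $\theta(\tau)=\sum_{n\in\mathbb Z}e(n^2\tau)$, and write $c_f(n)$ for the coefficient of $e(n\tau)$ in $f$. A character $\eta$ modulo $N$ vanishes on integers not prime to $N$, and $L(s,\eta)=\sum\eta(n)n^{-s}$ even if $\eta$ is imprimitive. The symbol $(\frac D\cdot)$ is Kronecker's.

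Let $M_k^!(N,\eta)$ be the space of weakly holomorphic forms of weight $k$ and character $\eta$ on $\Gamma_0(N)$. Since $\theta$ has no zeros on the upper half-plane $\mathbb H$, the usual space of half-integral weight, for an even character $\omega$ modulo $4N$, is
$$M^!_{k+1/2}(4N,\omega)=\theta\cdot M_k^!\big(4N,\ \omega(\tfrac{-4}{\cdot})^k\big).\tag{1}$$
Define
$$S_{t,\eta}f(z)=\tfrac12L(1-k,\eta)\,c_f(0)+\sum_{l\ge1}\sum_{d\mid l}\eta(d)\,d^{k-1}c_f(tl^2/d^2)\,e(lz).$$

Let $\mathcal M(N,\psi)$ be the space of meromorphic functions $F$ on $\mathbb H$ that have weight $2k$ and character $\psi$ under $\Gamma_0(N)$ and satisfy two conditions:

1. $F$ is holomorphic at every cusp.
2. Every pole $z_0$ of $F$ is a CM point, and $F-C\big((z-z_0)(z-\bar z_0)\big)^{-k}$ is holomorphic at $z_0$ for some constant $C$. In particular, every pole has order exactly $k$.

A Fourier series belongs to this space if it converges for large $\operatorname{Im}z$ and continues to a member of it.

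**Theorem.** *Let $f\in M^!_{k+1/2}(4N,\omega)$, and let $t\ge1$ be square-free.*

**(a)** *For $\eta=\omega\cdot\big(\frac{(-1)^k4t}{\cdot}\big)$ we have $S_{t,\eta}f\in\mathcal M(2N,\omega^2)$.*

**(b)** *Suppose $\omega=\chi\cdot\big(\frac{4\chi(-1)}\cdot\big)$ with $\chi$ a character modulo $N$. Put $\varepsilon=(-1)^k\chi(-1)$ and $\eta=\chi\cdot(\frac{\varepsilon t}\cdot)$. Assume that either*

- *$4\mid N$, or*
- *$t\equiv\varepsilon\pmod 4$ and $f$ is in the plus space, meaning $c_f(n)=0$ whenever $\varepsilon n\equiv2,3\pmod4$.*

*Then $S_{t,\eta}f\in\mathcal M(N,\chi^2)$.*

**(c)** *If $f$ is holomorphic at the cusps, these lifts are holomorphic modular forms.*

This is the main theorem of Li and Zemel [LZ]. Two details of their printed statement need comment.

*The constant term.* It is printed with a minus sign, but the sign must be plus. For $f=\theta^5$ and $N=t=1$, the lift in (a) is $\frac1{24}+10q+90q^2+\dots=E_4/24$. Changing its constant term destroys modularity.

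*The divisors in level $2N$.* In (a) only odd $d$ contribute. This is the reading given by the detailed statement [LZ, Theorem 6.6(viii)], and it is necessary. Allowing even $d$ for $\theta^5$ gives coefficients $c(1),c(2),c(4)=10,110,950$, whereas every form in $M_4(\Gamma_0(2))$ satisfies $c(4)=9c(2)-8c(1)$.

### Earlier proofs

Shimura [Sh] constructed the lift of cusp forms using Rankin–Selberg integrals and Weil's converse theorem. Niwa [N] and Cipra [C1] obtained level $2N$ by integrating against an indefinite theta kernel. Kohnen [K1, K2] and Ueda–Yamana [UY] treated plus spaces of square-free level, and Tsuyumine [T] treated non-cusp forms for $k\ge2$. Crawford and Funke [CF] gave another approach through singular theta lifts. Cohen [Co] is a recent survey.

For the full theorem, including weakly holomorphic forms, the only proof I know is that of [LZ]. It constructs a form with values in a Weil representation of dimension $2N^2$ and applies Borcherds's Theorem 14.3 in [B2]. That theorem requires regularizing a divergent theta integral, finding its singularities, and computing its Fourier expansion.

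### What is new

The contribution here is the proof, which uses only the textbook facts listed in §2. It treats cusp forms, non-cusp forms and weakly holomorphic forms by one argument, including the case $k=1$.

Selberg observed that the lift of $g(4\tau)\theta(\tau)$ is essentially $g^2$ when $g$ is a normalized Hecke eigenform; see [C2]. This identity has been extended to compute the lifts of many special forms [HN, CKZ, W, BS]. We prove a version for *every weakly holomorphic* $g$ (Proposition 3). We can then take $g=f/\theta$, and level $2N$ follows in a few lines. Level $N$ needs a further calculation modulo 4.

Several other ideas are borrowed:

- Symmetric generating series of Hecke operators occur in the Maass lift [EZ, §6] and in [B1, AKN]. Deducing convergence from symmetry is in the spirit of [BR].
- It is known that restricting a theta lift corresponds to multiplying its input by a theta series [B2, §8], [Wi], [Z].
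- Lemma 5 is a version of [EZ, §5] and [LZ, Theorem 2.4], and the reduction to $t=1$ follows [N]. Both are proved below.

## 2. Preliminaries

Matrices are written $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Put $V_tF(z)=F(tz)$. For $F$ of period 1, put
$$U_tF(z)=\frac1t\sum_{j\bmod t}F\Big(\frac{z+j}t\Big),\qquad\tilde F(z)=F(z+\tfrac12),\qquad F^{\rm ev}=\frac{F+\tilde F}2,\qquad F^{\rm odd}=\frac{F-\tilde F}2.$$

From now on every character called $\eta$ satisfies $\eta(-1)=(-1)^k$. For $\eta$ modulo $N$ and an integer matrix $A$ of positive determinant, put $\eta(A)=\eta(a)$ if $N\mid c$, and $\eta(A)=0$ otherwise. Write
$$g|A=(\det A)^{k-1}(cz+d)^{-k}g(Az),\qquad g\Vert A=\eta(A)\,g|A.$$
Then $\Vert$ is a right action of the matrices with $N\mid c$. The transformation law of $M_k^!(N,\eta)$ is $g\Vert\gamma=g$ for $\gamma\in\Gamma_0(N)$.

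We use the following standard facts.

**(F1) Hecke operators** [M, §4.5]. For $g\in M_k^!(N,\eta)$ and $m\ge1$, let $T_mg=\sum_A g\Vert A$, summed over the integer matrices of determinant $m$ modulo $\Gamma_0(N)$ on the left. The classes with $\eta(A)\ne0$ are represented by $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $ad=m$, $(a,N)=1$ and $0\le b<d$. We have $T_mg\in M_k^!(N,\eta)$ and
$$c_{T_mg}(n)=\sum_{a\mid(m,n)}\eta(a)a^{k-1}c_g(mn/a^2).$$

**(F2) Eisenstein series** [DS, Chapter 4]. Unless $(k,N)=(2,1)$,
$$E_\eta=\tfrac12L(1-k,\eta)+\sum_{a,n\ge1}\eta(a)a^{k-1}e(anz)\in M_k(N,\eta).$$
If $\eta$ is induced by a primitive $\eta_0$, this follows by applying the factors $1-\eta_0(\ell)\ell^{k-1}V_\ell$, for primes $\ell\mid N$, to $E_{\eta_0}$. When $k=2$ and $\eta_0=1$, any one such factor already gives a modular form.

**(F3) Modular polynomials** [L, Chapter 5]. For $m\ge1$ there is a polynomial $\Phi_m$, symmetric up to sign, such that $\Phi_m(j(z),j(w))=0$ exactly when $w=Az$ for a primitive integer matrix $A$ of determinant $m$.

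**(F4) Dimension and growth.** Spaces of holomorphic modular forms are finite-dimensional, and their coefficients grow polynomially. A weakly holomorphic form has coefficients $O(e^{C\sqrt n})$. The latter is Cauchy's estimate at height $n^{-1/2}$, using $|g(x+iy)|\le e^{C/y}$ for $y\le1$.

**(F5) Theta functions** [Sh, §§1–2], [EZ, §5]. We have $V_t\theta/\theta\in M_0^!(4t,(\frac{4t}\cdot))$. The functions $\theta_r=\sum_{n\equiv r\,(2)}e(n^2\tau/4)$, for $r=0,1$, have no zeros on $\mathbb H$. Note that $\theta=\theta_0=V_4(\theta_0+\theta_1)$. The column vector $\Theta=(\theta_0,\theta_1)^{\mathsf T}$ satisfies
$$\Theta(\tau+1)=\begin{pmatrix}1&0\\0&i\end{pmatrix}\Theta(\tau),\qquad\Theta(-1/\tau)=\sqrt{\frac\tau{2i}}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\Theta(\tau).$$

**(F6) Poles in two variables** [GH, §§0.1, 1.1]. A meromorphic function of two variables with no pole along any curve is holomorphic. Its order along a connected smooth curve can be read on any open piece of that curve.

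**Lemma 1.** *Let $\psi$ be a character modulo $N$, let $t\ge1$, and let $\mathcal X$ stand for either $M_k^!$ or $\mathcal M$.*

*(i) $\Gamma_0(N)$ is generated by $T$ and its elements with $t\mid b$.*

*(ii) If $F$ has period 1 and $V_tF\in\mathcal X(Nt,\psi)$, then $F\in\mathcal X(N,\psi)$.*

*(iii) If $r\in\{2,4\}$ divides $N$, translation by $1/r$ preserves $\mathcal X(rN,\psi)$. Hence, for even $N$, taking even or odd parts preserves $\mathcal X(2N,\psi)$, and $U_2$ maps this space into $\mathcal X(N,\psi)$.*

*Proof.* (i) Since $(a,bN)=1$, right multiplication by a power of $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$ makes $a$ prime to $t$. Right multiplication by a power of $T$ then makes $b$ divisible by $t$.

The conditions at cusps and poles are preserved by rational translations and dilations, so in (ii) and (iii) only the transformation law needs checking.

(ii) The hypothesis gives the law for the generators in (i).

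(iii) Conjugating an element of $\Gamma_0(rN)$ by the translation gives
$$\begin{pmatrix}a+c/r&\ b+(d-a)/r-c/r^2\\c&d-c/r\end{pmatrix}.$$
This is integral because $r^2\mid c$ and $a\equiv d\pmod r$. Also $d-c/r\equiv d\pmod N$. For the last assertion, apply (ii) to $V_2U_2F=F^{\rm ev}$. ∎

When applying (iii), we use that the square of a character modulo $4N$ is a character modulo $2N$, because $(d+2N)^2\equiv d^2\pmod{4N}$.

**Lemma 2.** *For $\beta:\mathbb Z\to\mathbb C$ of period $N$, the series*
$$\phi_\beta(x)=\sum_{a\ge1}\beta(a)a^{k-1}e(ax)$$
*is a rational function of $e(x)$, bounded as $\operatorname{Im}x\to\pm\infty$. Each pole $x_0$ lies in $\frac1N\mathbb Z$ and has principal part $C(x-x_0)^{-k}$. The function $\phi_\eta$ is even, and its Laurent expansion at $0$ has constant term $L(1-k,\eta)$.*

*Proof.* With $u=2\pi ix$, the function $\phi_\beta$ is the $(k-1)$-st derivative of
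$$R(u)=\frac{\sum_{a=1}^N\beta(a)e^{au}}{1-e^{Nu}},$$
whose poles are simple. This gives the assertions for general $\beta$.

For $\beta=\eta$, replacing $a$ by $N-a$ gives $R(-u)=-\eta(-1)R(u)-\eta(0)$. If $k=1$, then $\eta$ is odd and so $\eta(0)=0$. Thus $\phi_\eta$ is even for every $k$. Finally, $R(u)=-\sum_jB_{j,\eta}u^{j-1}/j!$ by the definition of generalized Bernoulli numbers. The constant term of $\phi_\eta$ is therefore $-B_{k,\eta}/k$, which is the classical value of $L(1-k,\eta)$. ∎

Write $S_\eta=S_{1,\eta}$. Put $\Lambda_l(z)=\phi_\eta(lz)$ for $l\ne0$, and $\Lambda_0=L(1-k,\eta)$. For any Laurent series $f$ in $e(\tau)$,
$$S_\eta f=\frac12\sum_{l\in\mathbb Z}c_f(l^2)\Lambda_l .$$
Since $(m+n)^2=4mn+(m-n)^2$, we obtain
$$D_\eta g:=S_\eta(\theta\cdot V_4g)=\frac12\sum_{m,n\in\mathbb Z}c_g(mn)\Lambda_{m+n}.\tag2$$

## 3. Selberg's identity for weakly holomorphic forms

**Proposition 3.** *If $\eta$ is a character modulo $N$ and $g\in M_k^!(N,\eta)$, then $D_\eta g\in\mathcal M(N,\eta^2)$.*

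*Proof.* Put $T_0g=c_g(0)E_\eta$. This always lies in $M_k(N,\eta)$, because for $(k,N)=(2,1)$ the residue theorem gives $c_g(0)=0$. With $q=e(z)$, $p=e(w)$ and $\gamma\in SL_2(\mathbb Z)$, define the power series in $p$
$$G_\gamma(z,w)=\sum_{m\ge0}(T_mg|\gamma)(z)\,p^m,\qquad G=G_I.$$
There are finitely many of these, since $G_\gamma$ depends only on $\gamma$ modulo $N$. For a normalized cuspidal eigenform, $G=g(z)g(w)$. In general we shall continue $G$ to $\mathbb H^2$ and recover $D_\eta g$ on the diagonal.

**Step 1: expansions.** By (F1), (F2) and the evenness of $\phi_\eta$,
$$G=\tfrac12c_g(0)\Lambda_0+\frac12\sum_{(m,n)\ne(0,0)}c_g(mn)\,\phi_\eta(mw+nz).\tag3$$
This expression is **symmetric in $z$ and $w$**.

For general $\gamma$ we need only the shape of the expansion. Integer matrices of determinant $m$, modulo $\Gamma_0(N)$, are represented by the products $\sigma B$. Here $\sigma$ runs over $\Gamma_0(N)\backslash SL_2(\mathbb Z)$, and $B=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $ad=m$, $d>0$, and $b$ in any system of residues modulo $d$. Hence
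$$T_mg|\gamma=\sum_Bg_B|B,\qquad g_B=\sum_\sigma\eta(\sigma B\gamma^{-1})\,g|\sigma=\sum_n\alpha_B(n)e(n\tau/N).$$
The form $g_B$ depends only on $B$ modulo $N$. Let $b$ run modulo $dN$ instead, and divide by $N$. Summing over the $d$ values of $b$ in a fixed class modulo $N$ keeps only the coefficients whose index is divisible by $d$. This gives
$$T_mg|\gamma=\sum_{ad=m}\sum_n a^{k-1}\beta_{d,n}(a)\,e(anz/N),\qquad\beta_{d,n}(a)=\frac1N\sum_{b\bmod N}\alpha_B(dn)\,e(nb/N).$$
Each $\beta_{d,n}$ has period $N$, so
$$G_\gamma=T_0g|\gamma+\sum_{d\ge1}\sum_{n\in\mathbb Z}\phi_{\beta_{d,n}}(dw+nz/N).\tag4$$

Only finitely many terms with $n<0$ are nonzero. For $n\ge0$, (F4) gives $\beta_{d,n}=O(e^{C(d+n)})$, so those terms form a convergent power series in $q^{1/N}$ and $p$. Thus (4) defines a meromorphic function of $(q^{1/N},p)$ near the origin. By Lemma 2 it has no pole along $q=0$. Its poles lie on the lines $w=(-nz+r)/(dN)$, $r\in\mathbb Z$, for finitely many pairs $d>0>n$.

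**Step 2: continuation.** Put
$$P(z,w)=\prod_{m\le m_0}\Phi_m(j(z),j(w))^{2k},$$
with $m_0$ so large that $P$ vanishes on all these lines, for every $\gamma$. Then $P$ is symmetric, and near the origin $PG_\gamma$ has poles only along $pq=0$. So there is a $\nu$ such that every $(pq)^\nu PG_\gamma$ is holomorphic at the origin.

Write $PG=\sum_mH_m(z)p^m$. The coefficients of $P$ as a series in $p$ are polynomials in $j(z)$. Hence $H_m\in M_k^!(N,\eta)$, and $H_m|\gamma$ is the coefficient of $p^m$ in $PG_\gamma$. It follows that all the $H_m$ lie in the finite-dimensional space $\Delta^{-\nu}M_{k+12\nu}(N,\eta)$, where $\Delta$ is the discriminant function.

Choose a basis $K_i$ of this space and integers $n_i$ with $c_{K_j}(n_i)=\delta_{ij}$. Then $H_m=\sum_ic_{H_m}(n_i)K_i$. The symmetry of $PG$ says that $c_{H_m}(n)=c_{H_n}(m)$. Therefore
$$P(z,w)\,G(z,w)=\sum_iK_i(z)\,H_{n_i}(w).\tag5$$

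This finite sum continues $G$ to a symmetric meromorphic function on $\mathbb H^2$, of weight $k$ and character $\eta$ under $\Gamma_0(N)$ in each variable. Its poles lie on the locally finite family of graphs $w=Az$, with $A$ integral and $0<\det A\le m_0$. Write $|(\gamma,\gamma')$ for the slash operator in the two variables. Comparing coefficients of $p^m$ after multiplying by $P$ shows that $G|(\gamma,I)=G_\gamma$.

**Step 3: polar parts.** Put $\ell_A=(cz+d)w-(az+b)$. This is the determinant with columns $(w,1)^{\mathsf T}$ and $A(z,1)^{\mathsf T}$, so
$$\ell_A^{-k}\,|(\gamma,\gamma')=\ell_{\gamma'^{-1}A\gamma}^{-k}.\tag6$$
We claim that for each $A$ there is a constant $C_A$ such that $G-C_A\ell_A^{-k}$ has no pole along $w=Az$.

Choose $\gamma$ with $A\gamma$ upper triangular. By (6), it suffices to prove the claim for $G_\gamma$ and the line $w=A\gamma z$. This line enters the region where (4) holds. There the claim follows from Lemma 2, and by (F6) it holds along the whole line.

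**Step 4: the diagonal.** The function $G-C_I(w-z)^{-k}$ restricts to a meromorphic function $F(z)$ on $w=z$.

For $\gamma\in\Gamma_0(N)$ we have $G|(\gamma,\gamma)=\eta(d)^2G$, while $(w-z)^{-k}$ is invariant by (6). Comparing polar parts gives $C_I=\eta(d)^2C_I$. Hence $F$ has weight $2k$ and character $\eta^2$.

To compute $F$ for large $\operatorname{Im}z$, let $w\to z$ in (3). If $m+n\ne0$, then $\phi_\eta(mw+nz)$ tends to $\Lambda_{m+n}$. If $m+n=0$, it tends to $\Lambda_0$ once its pole is removed, by Lemma 2. So $F=D_\eta g$ by (2).

Now fix $z_0\in\mathbb H$. By Step 3 and (F6), near $(z_0,z_0)$ the function $G-C_I(w-z)^{-k}$ is a holomorphic function plus finitely many terms $C_A\ell_A^{-k}$, with $A$ nonscalar and $Az_0=z_0$. Such an $A$ exists only if $z_0$ is a CM point, and then
$$\ell_A(z,z)=c(z-z_0)(z-\bar z_0),\qquad c\ne0.$$
This proves the condition on poles.

**Step 5: the cusps.** Let $\gamma\in SL_2(\mathbb Z)$ and $G'=G|(\gamma,\gamma)$. By (5), $G'$ is meromorphic in $(q^{1/N},p^{1/N})$ near the origin. Slashing in $w$ does not change the order in $q$ of $\sum_i(K_i|\gamma)(z)H_{n_i}(w)$. So $G'$, like $G_\gamma$, has no pole along $q=0$. By symmetry it has none along $p=0$.

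On a graph $w=Az$ with $c\ne0$ we have $\operatorname{Im}z\cdot\operatorname{Im}w\le\det A$. Hence the poles of $G'$ near the origin lie on lines $w=Az$ with $c=0$. These lines form finitely many classes under the period $w\mapsto w+N$ of $G'$.

Let $\phi_1$ be the function of Lemma 2 with $\beta\equiv1$; its poles are exactly the integers. By Step 3 and (6), subtracting a suitable multiple of $\phi_1((w-Az)/N)$ removes the poles on the class of $w=Az$. So by (F6),
$$G'=(\text{a convergent power series in roots of }q\text{ and }p)+\sum_AC'_A\,\phi_1\big((w-Az)/N\big),$$
where the sum is finite.

Subtract $C_I(w-z)^{-k}$ and put $w=z$. The left side becomes the weight $2k$ transform of $F$ by $\gamma$. On the right, the terms whose lines have slope 1 become constants. The others are bounded as $\operatorname{Im}z\to\infty$, by Lemma 2. Thus $F$ is holomorphic at every cusp. ∎

## 4. The lift of index one

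**Proposition 4.** *Let $f=h\theta$ with $h\in M_k^!(4N,\eta)$.*

*(a) If $\eta$ is a character modulo $4N$, then $S_\eta f\in\mathcal M(2N,\eta^2)$.*

*(b) If $\eta$ is a character modulo $N$, and either $4\mid N$ or $c_f(n)=0$ for all $n\equiv2,3\pmod4$, then $S_\eta f\in\mathcal M(N,\eta^2)$.*

We always have $S_\eta V_4=V_2S_\eta$. If $\eta(2)=0$, then $S_\eta$ also commutes with taking even and odd parts.

### Proof of (a)

The even part of $\theta\cdot V_4h$ is $V_4f$. Hence $(D_\eta h)^{\rm ev}=V_2S_\eta f$, that is,
$$\boxed{S_\eta f=U_2D_\eta(f/\theta).}$$
Apply Proposition 3 at level $4N$, and then Lemma 1(iii). ∎

For (b), we use the following notation, with $r=0,1$:
$$f_r(\tau)=\sum_{n\equiv r\,(4)}c_f(n)e(n\tau/4),\qquad g_r=f_r/\theta_r .$$

### Proof of (b) when $4\mid N$

By (F5), the functions $V_4\theta_0/\theta$ and $V_4\theta_1/\theta=1-V_4\theta_0/\theta$ lie in $M_0^!(16,1)$ and have no zeros. Each $\theta(\tau+j/4)/\theta(\tau)$ is a linear combination of them. With Lemma 1(iii) applied to $h$, this gives
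$$f(\tau+j/4)/\theta(\tau)\in M_k^!(4N,\eta)\qquad(j\in\mathbb Z).$$
Taking linear combinations, $V_4f_r/\theta$ lies in this space, and hence so does $V_4g_r$. By Lemma 1(ii), $g_r\in M_k^!(N,\eta)$. Squares are $0$ or $1$ modulo 4, so
$$S_\eta f=S_\eta(V_4f_0+V_4f_1)=(D_\eta g_0)^{\rm ev}+(D_\eta g_1)^{\rm odd}.$$
This lies in $\mathcal M(N,\eta^2)$ by Proposition 3 and Lemma 1(iii). ∎

### The plus condition

In the remaining cases $f=V_4(f_0+f_1)$. Put $\mathbf f=(f_0,f_1)^{\mathsf T}$.

By (F5), for $\gamma\in SL_2(\mathbb Z)$ we have $\Theta(\gamma\tau)=J(\gamma,\tau)\Theta(\tau)$, where $J$ is $\sqrt{c\tau+d}$ times a constant invertible matrix. Since $\theta_0$ and $\theta_1$ are linearly independent, $J$ is unique and hence a cocycle. So $\Gamma_0(N)$ acts on functions $X:\mathbb H\to\mathbb C^2$ by
$$X\Vert\gamma=\eta(a)(c\tau+d)^{-k}J(\gamma,\tau)^{-1}X(\gamma\tau).$$

Matrices act on the right on the six points $v$ of $\mathbb P^1(\mathbb Z/4)$. Attach to these points the row vectors
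$$\xi_{(0:1)}=(1,0),\qquad\xi_{(2:1)}=(0,1),\qquad\xi_{(1:j)}=(1,i^j).$$
Then $\xi_vJ(\gamma,\tau)$ is proportional to $\xi_{v\gamma}$. It suffices to check this on the two generators in (F5). In both actions, $T$ fixes $(0:1)$ and $(2:1)$ and sends $(1:j)$ to $(1:j+1)$. In both, the inversion makes the exchanges $(0:1)\leftrightarrow(1:0)$, $(2:1)\leftrightarrow(1:2)$ and $(1:1)\leftrightarrow(1:3)$.

Consequently the quotients $Q_vX=\xi_vX/\xi_v\Theta$ satisfy
$$(Q_vX)\Vert\gamma=Q_{v\gamma}(X\Vert\gamma).\tag7$$
Write $h_v=Q_v\mathbf f$. Explicitly,
$$h_{(0:1)}=g_0,\qquad h_{(2:1)}=g_1,\qquad h_{(1:j)}(\tau)=h\Big(\frac{\tau+j}4\Big).$$
These functions are holomorphic on $\mathbb H$ and meromorphic at the cusps.

**Lemma 5.** *For $\gamma\in\Gamma_0(N)$ we have $\mathbf f\Vert\gamma=\mathbf f$, and hence $h_v\Vert\gamma=h_{v\gamma}$.*

*Proof.* For $\gamma=T$ this is clear from the Fourier expansions. By Lemma 1(i), we may therefore assume $4\mid b$. Then $\gamma$ fixes $v=(1:0)$ and $v=(1:2)$. It also fixes the corresponding functions $h(\tau/4)$ and $\tilde h(\tau/4)$, because $h,\tilde h\in M_k^!(4N,\eta)$ by Lemma 1(iii). So (7) gives $\xi_v(\mathbf f\Vert\gamma)=\xi_v\mathbf f$ for two independent vectors $\xi_v$. ∎

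### Proof of (b) when $N=2N'$ with $N'$ odd

We replace $f$ by a form of level $4N'$ that has the same coefficients at squares.

The character $\eta$ is induced by a character modulo $N'$, which we use to extend the action $\Vert$ to $\Gamma_0(N')$. By Lemma 5, $\mathbf f\Vert\gamma$ depends only on the bottom row of $\gamma\in\Gamma_0(N')$ modulo 2. Call the three resulting functions $\mathbf f^{01}=\mathbf f$, $\mathbf f^{11}$ and $\mathbf f^{10}$, and put
$$X=(X_0,X_1)^{\mathsf T}=\mathbf f^{01}+\mathbf f^{11}-\mathbf f^{10}.$$
An element of $\Gamma_0(N')$ with $4\mid b$ fixes $\mathbf f^{10}$ and permutes the other two functions, so it fixes $X$. By (7), $h'=V_4Q_{(1:0)}X$ lies in $M_k^!(4N',\eta)$.

The matrix $T$ exchanges $\mathbf f^{11}$ and $\mathbf f^{10}$, so $(X-\mathbf f)\Vert T=-(X-\mathbf f)$. Thus $\tau\mapsto\tau+1$ multiplies $X_0-f_0$ by $-1$ and $X_1-f_1$ by $-i$. It follows that
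$$h'\theta-f=V_4(X_0-f_0)+V_4(X_1-f_1)$$
has only exponents congruent to $2$ or $3$ modulo 4. Therefore $S_\eta f=S_\eta(h'\theta)$, which lies in $\mathcal M(2N',\eta^2)$ by (a). ∎

### Proof of (b) when $N$ is odd

Put $F=S_\eta f$ and $\lambda=\eta(2)2^{k-1}\ne0$. Let $\eta'$ be the character modulo $2N$ induced by $\eta$. Then $S_{\eta'}=(1-\lambda V_2)S_\eta$, including constant terms. So (a) gives
$$(1-\lambda V_2)F\in\mathcal M(2N,\eta^2).\tag8$$
We shall show that also
$$(1+2\lambda V_2)F\in\mathcal M(2N,\eta^2).\tag9$$
Subtracting then gives $V_2F\in\mathcal M(2N,\eta^2)$, and Lemma 1(ii) finishes the proof.

We first build two forms in $M_k^!(N,\eta)$. By Lemma 5, one is
$$Y_1=\sum_vh_v=g_0+g_1+4U_4h.$$

For the other, let $v^*$ be the point different from $v$ that is congruent to $v$ modulo 2. A primitive integer matrix $A$ of determinant 4 has elementary divisors $1,4$. So exactly one point $v=v(A)$ satisfies $vA\equiv0\pmod4$. Put
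$$Y_2=\sum_A\big(h_{v(A)}-h_{v(A)^*}\big)\Vert A,$$
summed over such $A$ with $N\mid c$, modulo $\Gamma_0(N)$ on the left. We have $v(\gamma A)=v(A)\gamma^{-1}$, $v(A\gamma)=v(A)$ and $(v\gamma)^*=v^*\gamma$. By Lemma 5, the sum is therefore well defined and lies in $M_k^!(N,\eta)$. The representatives in (F1) contribute as follows.

| $A$ | $v(A)$ | $v(A)^*$ | contribution to $Y_2$ |
|---|---|---|---|
| $\left(\begin{smallmatrix}4&0\\0&1\end{smallmatrix}\right)$ | $(1:0)$ | $(1:2)$ | $2\lambda^2h^{\rm odd}$ |
| $\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$ | $(2:1)$ | $(0:1)$ | $\frac\lambda2(\tilde g_1-\tilde g_0)$ |
| $\left(\begin{smallmatrix}1&b\\0&4\end{smallmatrix}\right)$, $0\le b<4$ | $(0:1)$ | $(2:1)$ | $U_4(g_0-g_1)$ |

Put $u=g_0-g_1+2\lambda h$. The table gives
$$Y:=\tfrac12Y_1+\lambda^{-1}Y_2=g_1+u^{\rm odd}+\lambda^{-1}U_4u\ \in\ M_k^!(N,\eta).$$
Since $\Gamma_0(4)$ fixes $(0:1)$ and $(2:1)$, we have $u\in M_k^!(4N,\eta)$. Two applications of Lemma 1(iii) give $U_4u\in M_k^!(2N,\eta')$.

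Directly from the definitions,
$$f+2\lambda V_4f=\theta\cdot V_4g_1+V_4(u\theta).$$
Apply $S_\eta$. The last term gives the part of the sum (2) for $u$ in which $m\equiv n\pmod2$. Separating the pairs with $m,n$ both odd from those with $m,n$ both even, this part equals $D_\eta(u^{\rm odd})+V_2D_\eta U_4u$. Hence
$$(1+2\lambda V_2)F=D_\eta(g_1+u^{\rm odd})+V_2D_\eta U_4u=D_\eta Y-\lambda^{-1}D_{\eta'}U_4u .$$
Proposition 3, at levels $N$ and $2N$, now proves (9). ∎

## 5. Proof of the Theorem

In part (a), $\eta$ is a character modulo $4Nt$ with $\eta(-1)=(-1)^k$. By (1) and (F5),
$$\frac{V_tf}{\theta}=V_t\Big(\frac f\theta\Big)\cdot\frac{V_t\theta}\theta\ \in\ M_k^!(4Nt,\eta).$$
Since $t$ is square-free, $t\mid l^2$ if and only if $t\mid l$. Therefore
$$S_\eta V_tf=V_tS_{t,\eta}f.$$
By Proposition 4(a), this lies in $\mathcal M(2Nt,\eta^2)=\mathcal M(2Nt,\omega^2)$. Lemma 1(ii) gives (a).

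In part (b), either hypothesis makes $\eta$ a character modulo $Nt$, and it agrees on odd integers with the character in (a). Under the first hypothesis, $4\mid Nt$. Under the second, all exponents of $V_tf$ are $0$ or $1$ modulo 4. So Proposition 4(b) gives $V_tS_{t,\eta}f\in\mathcal M(Nt,\chi^2)$, and Lemma 1(ii) gives (b).

In part (c), the coefficients of $f$ grow polynomially. The series $S_{t,\eta}f$ therefore converges on all of $\mathbb H$ and has no poles. Holomorphy at the cusps is already part of (a) and (b). ∎

**Remark.** Cohen [Co, §3.1] asks whether the lift of a plus form at a fundamental discriminant $D$ still has level $N$ when $N$ is not square-free. The Theorem shows that it does. Let $D$ have sign $\varepsilon$, and put $\eta=\chi\cdot(\frac D\cdot)$. For odd $D$ this is part (b). If $D=4\varepsilon t$, then $\varepsilon t\equiv2,3\pmod 4$, so $c_f(tl^2)=0$ for odd $l$. Hence $V_2S_{|D|,\eta}f=S_{t,\eta}f$, and part (a) with Lemma 1(ii) gives level $N$.
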